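\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\textbf{Second-order integrable Lagrangians in four and more dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify Lagrangians $\int f(u_{ij})\,dx_1\dots dx_n$ whose symbol involves at least four variables and whose 2D travelling wave reductions satisfy the integrability conditions of Ferapontov, Pavlov and Xue. Up to equivalence there are three types: quadratic densities, functions of two linear differential expressions with constant Hessian determinant, and envelopes of one-parameter families of null Lagrangians. Requiring three-phase hydrodynamic reductions leaves the quadratic densities and the envelopes attached to integrable Monge--Amp\`ere equations. The second type also shows that in 3D the travelling wave conditions are not sufficient for integrability.
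\end{abstract}

\noindent MSC: 35Q51, 37K05, 37K10, 37K25.

\medskip
\noindent\textbf{Keywords:} second-order Lagrangians, travelling wave reductions, hydrodynamic reductions, null Lagrangians, Monge--Amp\`ere equations.

\tableofcontents

\section{Introduction and summary of the main results}

This paper deals with Lagrangians
\begin{equation}\label{L}
\int f(U)\ dx_1\dots dx_n,\qquad U=(u_{ij}),\quad u_{ij}=u_{x_ix_j}.
\end{equation}
For $n=2$, Ferapontov, Pavlov and Xue \cite{FPX} found the integrability conditions for $f$ and related them to the WDVV equations. For $n=3$ they imposed these conditions on all 2D travelling wave reductions. We call this requirement the \emph{travelling wave test}; it makes sense for every $n$. The case $n\ge4$ is the first open problem of \cite{FPX}, where two examples from anti-self-dual geometry are recorded. These are the Dunajski density \cite{Dun} and the Flaherty--Park density:
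\begin{equation}\label{known}
\begin{array}{ll}
f=F^2, & F=u_{xt}+u_{yz}+u_{xx}u_{yy}-u_{xy}^2,\\
f=F\ln F-F,\quad & F=u_{xz}u_{yt}-u_{xy}u_{zt}.
\end{array}
\end{equation}
Later work \cite{XFP1,XFP2} concerns the 3D densities $f(u_{xy},u_{xt},u_{yt})$ and their dispersive deformations. For second-order equations $F(U)=0$, the analogous higher-dimensional problem was studied in \cite{DF,FKN}. To our knowledge, no classification of Lagrangians (\ref{L}) has been available for $n\ge4$.

The symbol of the Euler--Lagrange equation is a quartic form $Q$. The \emph{rank} of a form is the least number of linear forms through which it can be expressed. The results are as follows.

\begin{itemize}
\item Let $Q$ have rank at least four, with $n$ arbitrary. Then $f$ passes the travelling wave test exactly when it is equivalent to one of the following: a quadratic density; a density $g(F_1,F_2)$, where $F_1,F_2$ are linear in $U$ and $g_{11}g_{22}-g_{12}^2=-1$; the envelope of a family $N(\lambda,U)$ of null Lagrangians (Theorem \ref{main}).

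\item If $f$ passes the test and $Q$ is square-free of rank $r$, then $f$ is equivalent to a density in $r$ independent variables (Theorem \ref{cone}).

\item For densities $g(F_1,F_2)$ the Euler--Lagrange equation splits into two second-order equations, which in general are not integrable (Theorem \ref{split}). In particular, the 3D density
$$f=u_{xx}\,\Box u+(\Box u)^3,\qquad \Box=\partial_t^2-\partial_x^2-\partial_y^2,$$
passes the test but is not integrable by hydrodynamic reductions. Hence the sufficiency of the test, stated in \cite[Section 3.1]{FPX}, needs an extra hypothesis.

\item Let $Q$ have rank at least four. If three-phase reductions are also required, only two types survive: quadratic densities, and envelopes for which the Monge--Amp\`ere equations $N_\lambda(\lambda,U)=0$ have such reductions. An integrable density with square-free symbol is, up to equivalence, quadratic or at most three-dimensional (Theorem \ref{final}).
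\end{itemize}

The method is to rewrite the test as one polynomial identity and to study this identity on the characteristic cone $Q=0$.

All functions are holomorphic, and all statements are local near a generic matrix $U$, which we translate to $U=0$. Genericity means that the rank of $Q$ and the degrees, multiplicities and ranks of its irreducible factors are locally constant, and that the factors depend holomorphically on $U$.

\section{Integrability conditions in $n$ dimensions}

\subsection{Symbol of the Euler--Lagrange equation}

For $\xi\in V=\mathbb C^n$, let $D_\xi=\sum_{i\le j}\xi_i\xi_j\,\partial/\partial u_{ij}$ be the derivative along the matrix $\xi\xi^T$. Put
$$Q(\xi)=D_\xi^2f,\qquad T(\xi;\eta)=D_\eta D_\xi^2f,\qquad S(\xi)=T(\xi;\xi).$$
The quartic $Q$ is the symbol, and $X=\{Q=0\}\subset V$ is the characteristic cone. Primes on forms denote derivatives in $V$, so that $Q'(\xi)v$ is the derivative of $Q$ at $\xi$ along $v$. The symmetry of third derivatives of $f$ gives
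\begin{equation}\label{I}
\frac{d}{d\epsilon}\Big|_{0}T(\xi;\xi+\epsilon v)=\frac13S'(\xi)v,\qquad
\frac{d}{d\epsilon}\Big|_{0}T(\xi+\epsilon v;\xi)=\frac23S'(\xi)v.
\end{equation}
Each of these two identities implies the other.

A \emph{null Lagrangian} is a linear combination of minors of $U$, including constants. We use the known fact (cf.\ \cite{BCO,GMM}) that a function, or a formal power series, has zero symbol if and only if it is a null Lagrangian. Indeed, the solutions of $Q=0$ form a graded ${\rm GL}(n)$-invariant space. The highest weight polynomials in $U$ are the products of leading principal minors, and such a product is affine in $u_{11}$ only if it has at most one factor. Conversely, minors are affine along matrices of rank one.

\subsection{The travelling wave test}

A 2D travelling wave reduction replaces $f$ by the function
$$f\big(U+a\,\xi\xi^T+b\,(\xi\eta^T+\eta\xi^T)+c\,\eta\eta^T\big)$$
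of $a,b,c$. The test requires this function to satisfy the five equations of \cite[Section 2.2]{FPX} for all $U,\xi,\eta$. The first and the last of them are
\begin{align}
(f_{ab}f_{cc}-f_{ac}f_{bc})_a&=(f_{bc}f_{aa}-f_{ab}f_{ac})_c,\label{first}\\
(f_{bb}f_{aa}-f_{ab}^2)_b&=2(f_{bc}f_{aa}-f_{ac}f_{ab})_a.\label{last}
\end{align}
The five equations are the coefficients of a ${\rm GL}(2)$-covariant binary quartic \cite[Section 2.4]{FPX}, and (\ref{first}) is its middle coefficient. So it is enough to impose (\ref{first}) for all $\xi,\eta$. Expanded, it reads
$$2f_{ab}f_{acc}+f_{cc}f_{aab}=2f_{bc}f_{aac}+f_{aa}f_{bcc}.$$
Since $D_{s\xi+t\eta}=s^2\partial_a+st\,\partial_b+t^2\partial_c$, the test is equivalent to the identity
\begin{equation}\label{star}
Q'(\xi)\eta\cdot T(\eta;\xi)+\tfrac13Q(\eta)\,S'(\xi)\eta
=Q'(\eta)\xi\cdot T(\xi;\eta)+\tfrac13Q(\xi)\,S'(\eta)\xi .
\end{equation}
In other words, the left-hand side must be symmetric in $\xi,\eta$.

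For fixed $Q$, call a polynomial $T$ of bidegree $(4,2)$ \emph{admissible} if it satisfies (\ref{I}) and (\ref{star}) together with its sextic $S(\xi)=T(\xi;\xi)$. Admissible polynomials form a vector space. We need three examples. In each of them (\ref{I}) is immediate.

\medskip
\noindent\textbf{Example 1.} For any $Q$ and any symmetric bilinear form $C$, let
$$T_C(\xi;\eta)=C(\eta,\eta)Q(\xi)-C(\xi,\eta)\,Q'(\xi)\eta,\qquad S_C=-3C(\xi,\xi)Q(\xi).$$
The left-hand side of (\ref{star}) is $-C(\xi,\eta)[Q'(\xi)\eta\cdot Q'(\eta)\xi+2Q(\xi)Q(\eta)]$, which is symmetric.

\medskip
\noindent\textbf{Example 2.} Let $Q=q_1q_2$ with $q_1,q_2$ quadratic, and let $T=q_2(\xi)^2q_2(\eta)$. The left-hand side of (\ref{star}) is the symmetric expression
$$q_2(\xi)q_2(\eta)\big[q_2(\xi)q_2(\eta)\,q_1'(\xi)\eta+\big(q_1(\xi)q_2(\eta)+q_1(\eta)q_2(\xi)\big)\,q_2'(\xi)\eta\big].$$

\medskip
\noindent\textbf{Example 3.} Let $Q=lG$, where $l$ is linear and $G$ is a cubic in three linear forms $x,y,z$, with Hessian determinant $H$. Let $T=\frac13l(\xi)^2l(\eta)H'(\xi)\eta$, so that $S=l^3H$. Write $G(s\xi+t\eta)=\sum g_is^{3-i}t^i$ and $H(s\xi+t\eta)=\sum h_is^{3-i}t^i$. The two sides of (\ref{star}) differ by
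$$\tfrac13\,l(\xi)^2l(\eta)^2\,(3g_3h_0-g_2h_1+g_1h_2-3g_0h_3).$$
The bracket is the invariant skew pairing of binary cubics. It vanishes if one cubic is the cube of a linear form dividing the other. A generic $G$ can be put in Hesse form, and then both $G$ and $H$ lie in the span of $x^3+y^3+z^3$ and $xyz$. So the bracket is zero for generic $G$, and hence for all $G$.

\subsection{Equivalence group}

As in \cite{FPX}, equivalence is generated by rescalings of $f$, addition of null Lagrangians, and the action of ${\rm Sp}(2n)$. The last action is generated by translations of $U$, linear changes of the independent variables, and the maps
\begin{equation}\label{sp}
\tilde f(W)=\det(1+CW)\,f(U),\qquad U=W(1+CW)^{-1},\qquad C=C^T.
\end{equation}
Replacing $W$ by $W+s\xi\xi^T$ multiplies the determinant by a factor $1+\kappa s$. It replaces $U$ by $U+\frac{s}{1+\kappa s}\hat\xi\hat\xi^T$, where $\hat\xi=(1+WC)^{-1}\xi$. Differentiating twice in $s$ gives $\tilde Q(\xi)=\det(1+CW)\,Q(\hat\xi)$. One more differentiation gives
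\begin{equation}\label{gauge}
\tilde Q=Q,\qquad \tilde T=T+T_C\qquad\text{at } W=0.
\end{equation}
Thus equivalence preserves the test, and it can remove a term $T_C$ at any one point.

\subsection{The sextic $S$ on the characteristic cone}

In this subsection $U$ is fixed. The first lemma shows that $T$ is determined by $S$.

\begin{lemma}\label{uniq}
Let $T$ be admissible, with $S=-3C(\xi,\xi)Q$. Suppose either that $Q$ is square-free, or that $Q=l^2q$ with $q$ an irreducible quadratic form and $l(\xi)$ dividing $T$. Then $T=T_C$.
\end{lemma}

\begin{proof}
Subtracting $T_C$, we may assume $S=0$. Put $E=1$ in the first case and $E=l$ in the second. Let $A(\xi,\eta)=Q'(\xi)\eta/E(\xi)$ and $T_1=T/E(\xi)$. Then (\ref{star}) becomes
$$A(\xi,\eta)T_1(\eta;\xi)=A(\eta,\xi)T_1(\xi;\eta).$$
The polynomial $A$ is linear in $\eta$ with coprime coefficients, so it is irreducible. It has degree at least two in $\xi$, so it does not divide $A(\eta,\xi)$. Hence $T=B(\xi,\eta)\,Q'(\xi)\eta$ with $B$ bilinear and symmetric. Now $0=S=4B(\xi,\xi)Q$ gives $B=0$.
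\end{proof}

The next relation has the form of the classical Reiss relation for plane curves \cite{GH}, with $S$ in place of the Hessian.

\begin{lemma}\label{reiss}
Let $T$ be admissible, and let the line $\xi^0+tv$ meet $X$ in exactly four distinct points $\xi^i=\xi^0+t_iv$. Then
\begin{equation}\label{R}
\sum_{i=1}^4\frac{S(\xi^i)}{(Q'(\xi^i)v)^3}=0.
\end{equation}
\end{lemma}

\begin{proof}
Put $Q_i=Q'(\xi^i)v$ and $T_{ij}=T(\xi^i;\xi^j)$. Since $Q'(\xi^i)\xi^j=(t_j-t_i)Q_i$, identity (\ref{star}) gives $T_{ij}/Q_i=-T_{ji}/Q_j$ for $i\ne j$. The polynomial $T(\xi^i;\xi^0+tv)$ has degree at most two in $t$, so $\sum_jT_{ij}/Q_j=0$ by Lagrange interpolation. Divide by $Q_i^2$ and sum over $i$. The terms with $i\neq j$ cancel in pairs, and (\ref{R}) remains.
\end{proof}

The following lemma is what separates three dimensions from higher ones.

\begin{lemma}\label{comp}
Let $f$ pass the test, and let $Q=G\tilde G$, where $G$ is irreducible of degree $d\ge2$ and does not divide $\tilde G$. Suppose that $S$ does not vanish identically on $Y=\{G=0\}$.
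\begin{enumerate}
\item[(i)] If $d=2$, then $S=\kappa\tilde G^3$ on $Y$ for a constant $\kappa$.
\item[(ii)] If $d\ge3$, then $G$ has rank three, and $S=\kappa\tilde G^3H$ on $Y$. Here $H$ is the Hessian determinant of $G$ in its three variables.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi\in Y$ be generic, and let $v$ be tangent to $Y$ at $\xi$. In the reduction defined by $\xi,v$ we have $f_{aa}=f_{ab}=0$ at the given point. So (\ref{last}) gives $(f_{bb}+2f_{ac})f_{aab}=2f_{bc}f_{aaa}$, that is,
$$Q''(v,v)\,S'v=Q'''(v,v,v)\,S,$$
with all derivatives taken at $\xi$. Here $Q''(v,v)=\tilde G\,G''(v,v)$ and $Q'''(v,v,v)=\tilde G\,G'''(v,v,v)+3G''(v,v)\,\tilde G'v$. Hence the function $\sigma=S/\tilde G^3$, homogeneous of degree $3d-6$, satisfies
\begin{equation}\label{pick}
G''(v,v)\,\sigma'v=G'''(v,v,v)\,\sigma .
\end{equation}
Let $\rho$ be the rank of $G''(\xi)$ on the tangent space of $Y$, that is, the rank of the second fundamental form. Since $Y$ is not a hyperplane, $\rho\ge1$. If $d=2$, then $G'''=0$ and $\sigma$ is constant, which proves (i). Let $d\geq3$.

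\emph{Step 1: if $n=3$, then $\sigma/H$ is constant on $Y$.} Parametrise the plane curve locally by $\xi(t)$ so that $\xi\times\dot\xi={\rm grad}\,G$. Then $\xi\times\ddot\xi=G''\dot\xi$, so $G''(\dot\xi,\ddot\xi)=0$. Therefore $\frac{d}{dt}G''(\dot\xi,\dot\xi)=G'''(\dot\xi,\dot\xi,\dot\xi)$. The Gram determinant of $G''$ in a basis $\xi,\dot\xi,w$ is $-(d-1)^2(G'w)^2G''(\dot\xi,\dot\xi)$, and $\det(\xi,\dot\xi,w)=G'w$. Hence $H=-(d-1)^2G''(\dot\xi,\dot\xi)$, and (\ref{pick}) gives $\frac{d}{dt}(\sigma/H)=0$.

\emph{Step 2: $\rho=1$.} This is a version of the Maschke--Pick--Berwald theorem \cite{NS}. Suppose $\rho\ge2$. By Bertini's theorem, a generic $\mathbb P^3$ cuts out an irreducible surface of degree $d$ with nondegenerate second fundamental form. Let $\xi(t)$ be an asymptotic curve on it, so that $G'\dot\xi=G''(\dot\xi,\dot\xi)=0$. By (\ref{pick}), $G'''(\dot\xi,\dot\xi,\dot\xi)=0$. Differentiating the first two equalities gives $G'\ddot\xi=G''(\dot\xi,\ddot\xi)=0$, so $\ddot\xi\in\langle\xi,\dot\xi\rangle$. Thus both families of asymptotic curves consist of lines. A doubly ruled surface of this kind is a quadric, which contradicts $d\ge3$.

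\emph{Step 3: $G$ has rank three.} Since $\rho=1$, the form $G''(\xi)$ has rank three on $V$. The subspace $\Lambda_\xi=\ker G''(\xi)+\langle\xi\rangle$ has codimension two and is tangent to $Y$ at $\xi$. Take generic $\xi,\eta\in Y$ and $w\in V$. Let $H_\xi(w)$ and $H_\eta(w)$ be the Gram determinants of $G''(\xi)$ and $G''(\eta)$ on $\xi,\eta,w$. Step 1, applied to the irreducible section of $Y$ by $\langle\xi,\eta,w\rangle$, gives
$$\sigma(\eta)H_\xi(w)=\sigma(\xi)H_\eta(w).$$
The zero sets of the two sides in $w$ are the hyperplanes $\Lambda_\xi+\langle\eta\rangle$ and $\Lambda_\eta+\langle\xi\rangle$, so these coincide.

The annihilators of the subspaces $\Lambda_\xi$ are therefore projective lines, any two of which meet. Such lines pass through one point or lie in one plane. In the first case $Y$ would lie in a hyperplane. So all $\Lambda_\xi$ contain a fixed subspace of codimension three. For $k$ in this subspace, $G'(\xi)k$ vanishes on $Y$ and has degree $d-1$, so it is zero. Thus $G$ has rank three. Finally, by Step 1, $\sigma/H$ is constant on generic plane sections of $Y$, and hence on $Y$.
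\end{proof}

\section{Classification of Lagrangian densities}

For a quadratic form $p$ on $V$, the expression $F=p(\partial)u$ is a linear function of $U$ with $D_\xi F=p(\xi)$.

\begin{theorem}\label{main}
Let the symbol of $f$ have rank at least four. Then $f$ passes the travelling wave test if and only if it is equivalent to a density of one of the following types.
\begin{enumerate}
\item[(a)] A quadratic form in the variables $u_{ij}$.
\item[(b)] A function $g(F_1,F_2)$ with $g_{11}g_{22}-g_{12}^2=-1$. Here $F_i=p_i(\partial)u$, the constant quadratic forms $p_1,p_2$ are not proportional, and $p_1$ has rank at least three.
\item[(c)] An envelope of null Lagrangians:
$$f(U)=N(\lambda,U),\qquad N_\lambda(\lambda,U)=0,\qquad N_{\lambda\lambda}(\lambda,U)\ne0,$$
where $N$ is a linear combination of minors of $U$ whose coefficients are functions of $\lambda$.
\end{enumerate}
\end{theorem}

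The proof occupies Sections \ref{s:third}--\ref{s:env}. The densities (\ref{known}) are of type (c), with $N=2\lambda F-\lambda^2$ and $N=\lambda F-e^\lambda$ respectively.

\subsection{Third-order derivatives of the density}\label{s:third}

\begin{proposition}\label{struct}
Let $f$ pass the test. Suppose that $Q$ has rank at least four and is not a square. Then one of the following holds.
\begin{enumerate}
\item[(A)] $Q$ is square-free with no irreducible quadratic factor, and $T=T_C$.
\item[(B)] $Q=q_1q_2$, where $q_1$ is an irreducible quadratic form coprime to $q_2$, and
\begin{equation}\label{TB}
T=T_C+c_1q_2(\xi)^2q_2(\eta)+c_2q_1(\xi)^2q_1(\eta).
\end{equation}
\end{enumerate}
In both cases $C$ is uniquely determined and holomorphic in $U$.
\end{proposition}

\begin{proof}
There are four cases. In the first three we show that $S$ vanishes on $X$. Then $Q$ divides $S$, and Lemma \ref{uniq} gives (A).

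\emph{Case 1: $Q$ is irreducible.} Here $S=0$ on $X$ by Lemma \ref{comp}(ii).

\emph{Case 2: $Q=lG$ with $G$ an irreducible cubic.} If $S$ vanishes on $\{G=0\}$, then by (\ref{R}) it also vanishes on $\{l=0\}$. Suppose it does not vanish on $\{G=0\}$. By Lemma \ref{comp}, $G$ has rank three and $S=\kappa l^3H$ on $\{G=0\}$, with $\kappa\ne0$. Subtract $\kappa$ times Example 3 from $T$, and apply Lemmas \ref{reiss} and \ref{uniq}. The difference is of the form $T_C$. By (\ref{gauge}) we may assume that, at the given point,
$$G(\xi)\,D_\eta l(\xi)+l(\xi)\,D_\eta G(\xi)=T(\xi;\eta)=\tfrac{\kappa}{3}\,l(\xi)^2l(\eta)H'(\xi)\eta .$$
So $D_\eta l=\mu(\eta)l$ for some $\mu$, and $D_\eta G(\xi)=\frac\kappa3l(\xi)l(\eta)H'(\xi)\eta-\mu(\eta)G(\xi)$.

Since $Q$ has rank four, there is a vector $k(U)$ with $G'(\xi)k\equiv0$ and $l(k)=1$. Applying $D_\eta$ to the first of these identities gives
$$\tfrac\kappa3\,l(\eta)H'(\xi)\eta+G'(\xi)D_\eta k=0.$$
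Thus all partial derivatives of $H$ lie in the span of those of $G$. Every irreducible plane cubic can be written as $G=y^2z-x^3-\alpha xz^2-\beta z^3$. Then $H_y=48xy$, while $xy$ does not occur in $G_x,G_y,G_z$. This is a contradiction.

\emph{Case 3: $Q=l_1l_2l_3l_4$.} The forms $l_i$ are independent, and we take them as the first four coordinates on $V$. By the product rule, $S=(D_\xi l_i)(\xi)\prod_{j\ne i}\xi_j$ on the hyperplane $\xi_i=0$. Put $s_i=(D_\xi l_i)(\xi)/\prod_{j\ne i}\xi_j^2$, which is homogeneous of degree $-3$. Then (\ref{R}) reads
$$\sum_{i=1}^4s_i(v_i\xi^0-\xi^0_iv)=0.$$
Multiply the $i$-th coordinates of $\xi^0$ and $v$ by $\tau$. The $i$-th term is multiplied by $\tau^{-3}$. The other terms become Laurent polynomials in $\tau$ with exponents at least $-2$. Hence $s_i=0$ on $\xi_i=0$.

\emph{Case 4: $Q=q_1q_2$ with $q_1$ an irreducible quadratic form.} As $Q$ is not a square, $q_1$ and $q_2$ are coprime. By Lemma \ref{comp}(i), $\hat S=S-c_1q_2^3$ vanishes on $\{q_1=0\}$ for some $c_1$. We claim that $q_2$ divides $\hat S-c_2q_1^3$ for some $c_2$.
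\begin{itemize}
\item If $q_2$ is irreducible, this is Lemma \ref{comp}(i) again.
\item Let $q_2=l_1l_2$ with $l_1,l_2$ independent. By Example 2, $\hat S$ is the sextic of an admissible polynomial. Apply (\ref{R}) to the line through generic points $\xi^1\in\{l_1=0\}$ and $\xi^2\in\{l_2=0\}$, with $v=\xi^2-\xi^1$. This gives $\hat S(\xi^1)/q_1(\xi^1)^3=\hat S(\xi^2)/q_1(\xi^2)^3$, so both sides equal a constant $c_2$.
\item If $q_2=l^2$, then $l(\xi)$ divides $T=D_\eta Q$. By (\ref{I}), $l^2$ divides $S$, and we take $c_2=0$.
\end{itemize}
So $Q$ divides $S-c_1q_2^3-c_2q_1^3$. Example 2 and Lemma \ref{uniq} now give (\ref{TB}).

The coefficients $c_1,c_2$ are determined by the restriction of $S$ to $X$, and $C$ is then found by division by $Q$. This proves the last assertion.
\end{proof}

\subsection{Densities of types (a) and (b)}\label{s:ab}

We now remove $T_C$ on a whole neighbourhood. Regard $C(U)$ as a symmetric matrix, and define a connection on $U$-dependent vectors $k$ and forms $p$ by
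$$\nabla_\eta k=D_\eta k-C(\eta,k)\eta,\qquad \nabla_\eta p(\xi)=D_\eta p(\xi)+C(\eta,\xi)\,p'(\xi)\eta .$$
Put $P_\eta=D_\eta C+C\eta\eta^TC$. Then $[\nabla_\zeta,\nabla_\eta]k=-\Omega k$ and $[\nabla_\zeta,\nabla_\eta]p(\xi)=p'(\xi)\Omega\xi$, where
\begin{equation}\label{curv}
\Omega\xi=P_\zeta(\eta,\xi)\,\eta-P_\eta(\zeta,\xi)\,\zeta .
\end{equation}
By (\ref{gauge}) we may assume $C(0)=0$. If $P\equiv0$, then $dC=-C\,dU\,C$, and so $C\equiv0$ by uniqueness for ordinary differential equations.

\medskip
\noindent\textbf{Alternative (A).} We have $\nabla_\eta Q=C(\eta,\eta)Q$, which implies $Q'(\xi)\Omega\xi=(\tr\Omega)\,Q(\xi)$. The operator $\Omega$ maps $V$ into the plane $\langle\zeta,\eta\rangle$. For generic $\zeta,\eta$, the restriction of $Q$ to this plane has four distinct roots, all of which are eigenvectors of $\Omega$. So $\Omega$ acts on the plane as a scalar $\omega$, and $4\omega=\tr\Omega=2\omega$. Hence $\Omega\eta=0$, and (\ref{curv}) gives $P_\zeta(\eta,\eta)=0$.

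Thus $P\equiv0$, $C\equiv0$, and $Q$ is constant. Every constant quartic is the symbol of a quadratic density, and $f$ differs from that density by a null Lagrangian. This is type (a).

\medskip
\noindent\textbf{Alternative (B).} Formula (\ref{TB}) says that
$$q_2\nabla_\eta q_1+q_1\nabla_\eta q_2=C(\eta,\eta)q_1q_2+c_1q_2(\eta)q_2^2+c_2q_1(\eta)q_1^2 .$$
Since $q_1,q_2$ are coprime, $\nabla_\eta q_1$ and $\nabla_\eta q_2$ lie in the pencil $\langle q_1,q_2\rangle$. So the pencil is parallel, and the curvature preserves it. At a given $U$, choose a basis $p_1,p_2$ of the pencil consisting of irreducible forms, and use the same letters for their polarisations. For each $i$,
$$p_i(\Omega\xi,\xi)=\alpha(\zeta,\eta)p_1(\xi)+\beta(\zeta,\eta)p_2(\xi),$$
where $\alpha,\beta$ are skew-symmetric polynomials of bidegree $(2,2)$.

Restrict $\zeta,\eta,\xi$ to a generic three-dimensional subspace. There $p_1,p_2$ define distinct smooth conics. Take $\xi=o:=p_i^{-1}(\zeta\times\eta)$, which is $p_i$-orthogonal to $\zeta$ and $\eta$. This gives $\alpha\,p_1(o)+\beta\,p_2(o)=0$. The polynomials $p_1(o),p_2(o)$ have bidegree $(2,2)$ and are symmetric in $\zeta,\eta$. They are coprime, because the conics meet in finitely many points. Hence $(\alpha,\beta)$ is a constant multiple of $(p_2(o),-p_1(o))$, and skew-symmetry forces $\alpha=\beta=0$. Therefore, on all of $V$,
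$$p_i(\eta,\xi)\,P_\zeta(\eta,\xi)=p_i(\zeta,\xi)\,P_\eta(\zeta,\xi),\qquad i=1,2.$$
The determinant of this linear system is not identically zero, since $p_1,p_2$ are non-proportional forms of rank at least three. So $P\equiv0$ and $C\equiv0$.

The pencil is now constant. Fix the basis $p_1,p_2$ and write $Q=\sum g_{ij}(U)p_ip_j$, with $g_{ij}=g_{ji}$. By (\ref{TB}), $D_\eta g_{ij}=\sum_kg_{ijk}p_k(\eta)$ with $g_{ijk}$ totally symmetric. Hence the $g_{ij}$ are the second derivatives of a function $g(F_1,F_2)$, and $f-g$ is a null Lagrangian.

Finally, consider any density $g(F_1,F_2)$ with $\det(g_{ij})\neq0$. At a given point write $Q=q_1q_2$, where $q_1,q_2$ is a basis of the pencil. Then $T=\sum\phi_{ijk}q_i(\xi)q_j(\xi)q_k(\eta)$ with $\phi$ symmetric. The derivative $D_\eta\det(g_{ij})$ is a nonzero multiple of $\phi_{121}q_1(\eta)+\phi_{122}q_2(\eta)$. So $\det(g_{ij})$ is constant exactly when $T$ has the form (\ref{TB}) with $C=0$. After rescaling $f$, this gives type (b). By Example 2, it also shows that all densities of type (b) pass the test. Those of type (a) pass it because $T=0$.

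\begin{remark}
Case 4 and Alternative (B) use only $n\ge3$. So a 3D density which passes the test, and whose symbol has a simple irreducible quadratic factor, is also equivalent to one of type (b). The 2D prototype $g(u_{xx},u_{yy})$ appears in \cite[Section 2.7.1]{FPX}.
\end{remark}

\subsection{Envelopes of null Lagrangians}\label{s:env}

If $f=N(\lambda(U),U)$ and $N_\lambda(\lambda(U),U)=0$, then differentiation gives
\begin{equation}\label{envsym}
Q(\xi)=-N_{\lambda\lambda}\,(D_\xi\lambda)^2 .
\end{equation}
So the symbol of an envelope is a square, and the next proposition completes the proof of Theorem \ref{main}.

\begin{proposition}
Let $Q=q^2$, where $q$ has rank at least two. Then $f$ passes the test and is of type (c).
\end{proposition}

\begin{proof}
\emph{Step 1: the test.} We have $T=2q(\xi)t(\xi;\eta)$, where $t=D_\eta q(\xi)$. By (\ref{I}), $q$ divides $t(\xi;\xi)\,q'(\xi)v$ for all $v$. As $q$ is square-free, it divides $t(\xi;\xi)$. So $S=-3C(\xi,\xi)Q$ for some $C$. Write $T-T_C=2q(\xi)w(\xi,\eta)$, that is,
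\begin{equation}\label{t}
D_\eta q(\xi)=\tfrac12C(\eta,\eta)q(\xi)-C(\xi,\eta)\,q'(\xi)\eta+w(\xi,\eta).
\end{equation}
By (\ref{I}), the biquadratic form $w$ vanishes to second order on the diagonal. On each two-dimensional subspace it is therefore a multiple of $\det(\xi,\eta)^2$, so $w$ is symmetric. For $T-T_C$ the left-hand side of (\ref{star}) equals $4q(\xi)q(\eta)\,w\,q'(\xi)\eta$, which is symmetric. Thus $f$ passes the test.

\emph{Step 2: the function $\lambda$.} Define one-forms $\theta,\chi$ on the space of symmetric matrices by $\theta(\xi\xi^T)=q(\xi)$ and $\chi(\xi\xi^T)=\frac12C(\xi,\xi)$. Skew-symmetrising (\ref{t}) gives $d\theta=\chi\wedge\theta$. By the Frobenius theorem, $q(\xi)$ is proportional to $\gamma(\xi)=D_\xi\lambda$ for some function $\lambda(U)$ with $d\lambda\ne0$.

\emph{Step 3: along each level set of $\lambda$, $f$ agrees to first order with a null Lagrangian.} Let the level set be $\Sigma=\{\Gamma=0\}$, where $\Gamma=\lambda-\lambda_0$. Suppose that a function $e$ has symbol $\Gamma^jQ_j$ with $j\ge1$. Its polynomial $T$ equals $j\Gamma^{j-1}\gamma(\eta)Q_j(\xi)+O(\Gamma^j)$. Identities (\ref{I}) hold for every function, and they give $2Q_j\gamma'=\gamma Q_j'$ on $\Sigma$. Hence $Q_j=c(U)\gamma^2$ on $\Sigma$. For $e=f$ and $j=0$, the same holds by Step 2. In either case, extend $c$ off $\Sigma$. The symbol of
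$$e-\frac{c\,\Gamma^{j+2}}{(j+1)(j+2)}$$
is then divisible by $\Gamma^{j+1}$.

Iterating from $e=f$, we obtain a formal power series $h$ at a point of $\Sigma$ such that $f-\Gamma^2h$ has zero symbol. So $f-\Gamma^2h$ is a null Lagrangian $N(\lambda_0,U)$. The holomorphic function $f-N(\lambda_0,\cdot)$ is formally divisible by $\Gamma^2$. It therefore vanishes on $\Sigma$ together with its differential.

\emph{Step 4: the envelope.} A function vanishing on $\Sigma$ to exact order $j\ge2$ has nonzero symbol. So $N(\lambda_0,\cdot)$ is unique. Its coefficients are thus determined by finitely many linear equations, which prescribe values and first derivatives at points of $\Sigma$. These points can be chosen holomorphically in $\lambda_0$, so $N$ is holomorphic in $\lambda_0$. Now $f=N(\lambda(U),U)$ and $df=d_UN$ imply $N_\lambda(\lambda(U),U)=0$. By (\ref{envsym}), $N_{\lambda\lambda}\ne0$.
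\end{proof}

\subsection{Symbols of lower rank}

The linear forms through which $Q$ is expressed could a priori vary with $U$. For square-free symbols they can be made constant.

\begin{theorem}\label{cone}
Let $f$ pass the test, and let $Q$ be square-free of rank $r$. Then $f$ is equivalent to a function of the variables $u_{ij}$ with $i,j\le r$.
\end{theorem}

\begin{proof}
Let $K=\{k:\ Q'(\xi)k\equiv0\}$, a subspace of codimension $r\ge2$ depending on $U$. For a section $k(U)$ of $K$, differentiation gives
\begin{equation}\label{dk}
\frac{d}{d\epsilon}\Big|_0T(\xi+\epsilon k;\eta)=-Q'(\xi)D_\eta k .
\end{equation}

\emph{Step 1: $S'(\eta)k=0$ for $\eta\in X$.} Suppose that $c=\frac13S'(\eta)k$ is nonzero at a generic point $\eta$ of some component of $X$. Put $m=D_\eta k$, and define a linear operator by
$$A\xi=\Big(\frac{d}{d\epsilon}\Big|_0T(\eta;\xi+\epsilon k)\Big)\eta+\big(Q'(\eta)\xi\big)m .$$
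Differentiating (\ref{star}) in $\xi$ along $k$ gives $Q'(\xi)A\xi=c\,Q(\xi)$. By (\ref{I}) and (\ref{dk}), $A\eta=c\eta$ and $Q'(\eta)m=-2c$. So $A={\rm diag}(c,-2c,0,\dots,0)$ in coordinates $(s,t,z)$, $z\in\mathbb C^{n-2}$, with $\eta=(1,0,0)$.

Comparing weights of monomials, we find $Q=\alpha s^3t+sG(z)$ with $G$ cubic. Here $\alpha\neq0$, since $\eta$ is a smooth point. The tangent hyperplane at $\eta$ is $t=0$, and the second fundamental form vanishes at $\eta$. Since $\eta$ is generic, its component is the hyperplane $t=0$. Then $G=0$, and $Q=\alpha s^3t$ is not square-free. This is a contradiction.

\emph{Step 2: the structure of $T$.} Let $\pi$ be the projection along $K$ onto a fixed complement. By Step 1, $S-S\circ\pi$ vanishes on $X$, so it equals $-3C(\xi,\xi)Q$ for some $C(U)$. The polynomial $T(\pi\xi;\pi\eta)$ is admissible, because $Q\circ\pi=Q$. Lemma \ref{uniq} gives
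\begin{equation}\label{Tpi}
T(\xi;\eta)=T_C(\xi;\eta)+T(\pi\xi;\pi\eta).
\end{equation}
By (\ref{gauge}) we may assume $C(0)=0$.

\emph{Step 3: integration.} By (\ref{dk}) and (\ref{Tpi}), $\nabla_\eta k\in K$. So $\Omega k\in K$. Generic $\zeta,\eta$ are independent modulo $K$, and (\ref{curv}) gives $P_\zeta k=0$. Consequently
$$D_\eta(Ck)=C\nabla_\eta k,\qquad D_\eta(k-UCk)=(1-UC)\nabla_\eta k .$$
Hence the subspace $\{(k-UCk,\,Ck):k\in K\}$ of $\mathbb C^{2n}$ does not depend on $U$. At $U=0$ it equals $K\oplus0$. Therefore $Ck=0$ everywhere, and $K$ is constant.

Choose coordinates in which $K$ is spanned by the last $n-r$ basis vectors. By (\ref{Tpi}), $T(\xi;\eta+k)=T(\xi;\eta)$ for $k\in K$. So $Q$ depends only on $\xi_1,\dots,\xi_r$ and on the $u_{ij}$ with $i,j\le r$. Setting the other $u_{ij}$ to zero in $f$ does not change the symbol, and so changes $f$ by a null Lagrangian.
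\end{proof}

\section{Hydrodynamic reductions}

\subsection{The three-phase test}

In the method of hydrodynamic reductions \cite{FK,FHK,Cal}, the Hessian of $u$ is sought as a function of phases $R^i$ whose gradients are proportional to characteristic covectors $\xi^i(R)$. After a rescaling of the $\xi^i$, this means that
\begin{equation}\label{red}
\partial_iU=\xi^i(\xi^i)^T,\qquad Q(\xi^i)=0,\qquad \partial_i=\partial/\partial R^i .
\end{equation}
Integrability requires such reductions with any number of phases and with freely prescribed generic initial covectors. We use only the following consequence.

A density passes the \emph{three-phase test} if (\ref{red}), with $i=1,2,3$, has a solution for a generic initial value of $U$ and generic initial covectors on any one nonlinear irreducible component of $X$. The same definition applies to a second-order equation $F(U)=0$, with $D_\xi F$ in place of $Q$.

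For independent $\xi^1,\xi^2,\xi^3$, the compatibility conditions of the first equations in (\ref{red}) are
\begin{equation}\label{darb}
\partial_j\xi^i=B_{ij}\xi^j,\qquad B_{ij}=B_{ji},\qquad \partial_kB_{ij}=B_{ik}B_{jk},
\end{equation}
where $i,j,k$ are distinct.

\subsection{Lagrangian densities of the form $f=g(F_1,F_2)$}

\begin{theorem}\label{split}
Let $n\ge3$, and let $f$ be of type (b), with $p_1,p_2$ a generic basis of their pencil. There is a change of variables $(F_1,F_2)\mapsto(z_+,z_-)$ which turns the Euler--Lagrange equation, together with the identity $p_2(\partial)F_1=p_1(\partial)F_2$, into two uncoupled equations
\begin{equation}\label{pm}
p_2(\partial)z_\pm=p_1(\partial)\,h_\pm(z_\pm).
\end{equation}
Suppose that $f$ passes the three-phase test, and that $h=h_+$ or $h=h_-$ is nonlinear. Then $p_1,p_2$ are forms in the same three variables, and in these variables
\begin{equation}\label{ode}
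h''=\kappa\det(p_2-h'p_1),\qquad \kappa={\rm const}.
\end{equation}
\end{theorem}

\begin{proof}
We use the classical parametrisation of the equation $g_{11}g_{22}-g_{12}^2=-1$. Put
$$Z^\pm=\tfrac12(F_1\pm g_2,\ F_2\mp g_1).$$
Both maps have zero Jacobian, and their sum is the identity. So each has rank one, and its image is a curve $Z^\pm=(z_\pm,h_\pm(z_\pm))$. The functions $z_\pm$ are local coordinates. The Euler--Lagrange equation is $p_1(\partial)g_1+p_2(\partial)g_2=0$. Adding it to, and subtracting it from, $p_2(\partial)F_1-p_1(\partial)F_2=0$ gives (\ref{pm}).

For $y=(p_1(\xi),p_2(\xi))$ we have $Q=-2\det(y,dZ^+(y))$. The differentials $dZ^\pm$ are complementary projectors onto the directions $(1,h_\pm')$. Hence $Q$ is proportional to $(p_2-h_+'p_1)(p_2-h_-'p_1)$, and $D_\xi z_\pm=p_1(\xi)$ on the corresponding quadric.

Fix a sign with $h''\ne0$, and put $p=p_1$, $q=p_2-h'p_1$. At a generic point $q$ is irreducible. Take $\xi^1,\xi^2,\xi^3$ on $\{q=0\}$, and write $p_{ij}=p(\xi^i,\xi^j)$ and $q_{ij}=q(\xi^i,\xi^j)$. Then $\partial_iz=p_{ii}$. Applying $\partial_j$ to $q_{ii}=0$ gives
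$$B_{ij}=\frac{h''p_{ii}p_{jj}}{2q_{ij}}.$$
By (\ref{darb}),
$$\partial_3p_{ii}=2B_{i3}p_{i3}\quad(i=1,2),\qquad \partial_3q_{12}=B_{13}q_{23}+B_{23}q_{13}-h''p_{33}p_{12}.$$
Substitute these into $\partial_3\ln B_{12}=B_{13}B_{23}/B_{12}$ and divide by $h''p_{33}$. The result is
$$\frac{h'''}{(h'')^2}=\sum_{\rm cyclic}\Big(\frac{p_{11}q_{23}}{2q_{12}q_{13}}-\frac{p_{23}}{q_{23}}\Big)=-\tr\big[(q_{ij})^{-1}(p_{ij})\big].$$
Let $\Delta_\Pi(\mu)$ be the determinant of $p_2-\mu p_1$ on $\Pi=\langle\xi^1,\xi^2,\xi^3\rangle$. We have shown that
\begin{equation}\label{log}
\frac{h'''}{(h'')^2}=\frac{\Delta_\Pi'(h')}{\Delta_\Pi(h')}
\end{equation}
for generic three-dimensional subspaces $\Pi$. Hence $\Delta_\Pi(\mu)/\Delta_\Pi(\nu)$ does not depend on $\Pi$. So two generic members of the pencil are degenerate on the same subspaces $\Pi$.

For a form of rank at least three, the kernel consists of the vectors $k$ such that the form is degenerate on every $\Pi\ni k$. The two members therefore have the same kernel. Suppose that the quotient by this kernel has dimension at least four. In the quotient, a two-dimensional subspace is isotropic exactly when every $\Pi$ containing it is degenerate. Such subspaces cover the null cone. The two members would then have the same null cone and be proportional, which is false. So the quotient is three-dimensional, and (\ref{log}) integrates to (\ref{ode}).
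\end{proof}

\begin{remark}
For $p_2=\xi_t^2-\alpha\xi_x^2-\beta\xi_y^2$ and $p_1=\xi_x\xi_y$, equation (\ref{log}) becomes $h'''(h'^2-4\alpha\beta)=2h'h''^2$. This agrees with the integrability condition for $u_{tt}=\alpha u_{xx}+\beta u_{yy}+h(u_{xy})$ found in \cite[Section 3.2]{FHK}.
\end{remark}

\noindent\textbf{Example 4.} In 3D, take $F_1=\Box u$, $F_2=u_{xx}$ and $g=F_1F_2+F_1^3$. This density is of type (b), so it passes the travelling wave test. Its Euler--Lagrange equation is
$$\Box\big(2u_{xx}+3(\Box u)^2\big)=0,$$
and its symbol $2p_1(p_2+3F_1p_1)$ is a product of two distinct smooth conics. We have $z_+=F_1$ and $h_+=-\frac32z_+^2$, and the derivation of (\ref{log}) applies to the second conic. But $h_+'''=0$, whereas $\Delta(\mu)=-\mu^2(1+\mu)$ is not constant. So the three-phase test fails. This example lies outside the class $f(u_{xy},u_{xt},u_{yt})$, for which sufficiency is established in \cite{XFP2}.

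\subsection{Integrable Lagrangians in four and more dimensions}

\begin{theorem}\label{final}
\begin{enumerate}
\item[(i)] A density with symbol of rank at least four passes both tests if and only if it is equivalent to a quadratic density, or is an envelope (c) whose Monge--Amp\`ere equations $N_\lambda(\lambda,U)=0$ pass the three-phase test for generic constant $\lambda$.
\item[(ii)] In any dimension, a density with square-free symbol which passes both tests is equivalent to a quadratic density or to a density in at most three independent variables.
\end{enumerate}
\end{theorem}

\begin{proof}
Equivalence preserves rank one directions and characteristic cones, so it preserves the three-phase test. We go through the types of Theorem \ref{main}.

For type (a), system (\ref{red}) is solved by constant $\xi^i$.

For type (b) with symbol of rank at least four, Theorem \ref{split} forces both $h_\pm$ to be linear. Then $Z^\pm$ are affine functions of $F_1,F_2$, and $g$ is quadratic.

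For type (c), equations (\ref{envsym}) and (\ref{red}) give $\partial_i\lambda=0$. So every solution of (\ref{red}) stays in one hypersurface $N_\lambda(\lambda,U)=0$ with $\lambda$ constant. On this hypersurface $D_\xi N_\lambda=-N_{\lambda\lambda}D_\xi\lambda$, so the Monge--Amp\`ere equation has the same characteristic cone as $f$. The two three-phase tests therefore coincide. This proves (i).

Envelopes do not have square-free symbols, so (ii) follows from (i) and Theorem \ref{cone}.
\end{proof}

\begin{remark}
In 4D, the nondegenerate symplectic Monge--Amp\`ere equations which are integrable by hydrodynamic reductions are listed in \cite{DF}. For the densities (\ref{known}), the equations $N_\lambda=0$ are the second and the first heavenly equations. Theorem \ref{final} shows that this link to Monge--Amp\`ere equations is forced for every non-quadratic integrable density with symbol of rank at least four.
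\end{remark}

\section{Concluding remarks}

The following questions are not settled here.

\begin{itemize}
\item \textbf{Lax pairs for envelopes.} For a density of type (c), the reductions (\ref{red}) describe only solutions with constant $\lambda$. We have not determined which of the envelopes in Theorem \ref{final} have a dispersionless Lax pair for the full fourth-order equation.

\item \textbf{Totally reducible symbols.} Products of linear forms with a repeated factor have rank at most three, and Theorem \ref{cone} does not apply to them. It remains to decide whether the corresponding densities reduce to three independent variables.

\item \textbf{Real forms.} The classification is over $\mathbb C$. Over $\mathbb R$ one has to distinguish, for instance, the two signs of the Hessian determinant in type (b).
\end{itemize}

\end{document}
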